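\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Afu}{\mathbb A^1}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\rT}{\mathrm T}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wh}{\widehat}
\newcommand{\pu}{[\![u]\!]}
\newcommand{\lu}{(\!(u)\!)}
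\newcommand{\RHm}{\wh{\mathrm{RH}}{}^{-1}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the formal twisted de Rham complex: a short proof of Kontsevich's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula, conjectured by Kontsevich and first proved by Sabbah, which recovers the vanishing cohomology of a regular function and its monodromy from the formal twisted de Rham complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a regular function $f$ on a smooth complex algebraic variety $X$, and an algebraic vector bundle $\cM$ on $X$ with a flat connection $\nabla$ which is regular at infinity. We assume neither that $f$ is proper nor that $X$ is quasi-projective. Sheaves on $X$ are Zariski sheaves. For a $\cD_X$-module $\cP$, the de Rham complex $\DR(\cP)=\Omega_X^\bullet\otimes_{\cO_X}\cP$ starts in degree~$0$.

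We write $E\pu$ and $E\lu=E\pu[u^{-1}]$ for the formal power series and Laurent series in a variable $u$ with coefficients in a vector space $E$. For a sheaf $\cF$ we set $\cF\pu(U)=\cF(U)\pu$ and $\cF\lu(U)=\cF(U)\lu$. These are sheaves, since open subsets of $X$ are quasi-compact. Put $\wh\cE_X^{-f/u}=(\cO_X\lu,d-df/u)$. The \emph{formal twisted de Rham complex} is
\[
\DR(\wh\cE_X^{-f/u}\otimes_{\cO_X}\cM)=\big((\Omega_X^\bullet\otimes_{\cO_X}\cM)\lu,\ \nabla-u^{-1}df\wedge\big),
\]
and the operator $\nabla_{\partial_u}=\partial_u+f/u^2$ is an endomorphism of it.

Let $\cL=\ker\nabla^\an$. For $c\in\CC$, the vanishing cycle complex $\phi_{f-c}\cL$ is the cone of the morphism $\cL_{|f^{-1}(c)}\to\psi_{f-c}\cL$ to the nearby cycles. It lives on $f^{-1}(c)$ with the analytic topology, carries a monodromy $\rT$, and is zero unless $c$ is one of the finitely many critical values of $f$. Lastly, put $\wh\cE^{-c/u}=(\CC\lu,\partial_u+c/u^2)$ and, for an automorphism $\rT=\exp(-2\pi iR)$ of a finite dimensional vector space $E$, put $\RHm(E,\rT)=(E\lu,\partial_u+R/u)$. Up to isomorphism, this does not depend on the choice of $R$.

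\begin{theorem}[Sabbah \cite{Sab10}]\label{th:main}
For every $k$ there is an isomorphism of $\CC\lu$-vector spaces with connection
\begin{multline*}
\Big(\bH^{k+1}\big(X,\DR(\wh\cE_X^{-f/u}\otimes_{\cO_X}\cM)\big),\nabla_{\partial_u}\Big)\\
\simeq\bigoplus_{c\in\CC}\wh\cE^{-c/u}\otimes_{\CC\lu}\RHm\Big(\bH^k\big(f^{-1}(c),\phi_{f-c}\cL\big),\rT\Big).
\end{multline*}
\end{theorem}

\begin{proof}
The statements invoked here are proved in the next sections. Let $C\subset\CC$ be a nonempty finite set containing the critical values of $f$. For $c\in C$, let $\Phi_c$ be the $\cD_X$-module of vanishing cycles of $\cM$ along $f-c$, with its endomorphism $R_c$ (see \S\ref{subsec:KM}). It is supported on $f^{-1}(c)$. Passing from $f$ to $f-c$ leaves the twisted de Rham complex unchanged and subtracts $c/u^2$ from $\nabla_{\partial_u}$. Proposition \ref{prop:eps}, applied to each $f-c$, therefore gives a $\CC\lu$-linear morphism of complexes
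\begin{equation}\label{eq:main}
(\varepsilon_c)_{c\in C}:\DR(\wh\cE_X^{-f/u}\otimes_{\cO_X}\cM)\longrightarrow\bigoplus_{c\in C}\DR\big(\Phi_c\lu\big),
\end{equation}
where $\varepsilon_c$ intertwines $\nabla_{\partial_u}$ with $\partial_u+c/u^2+R_c/u$.

On the open set $X\smallsetminus f^{-1}(C\smallsetminus\{c\})$, the summands of index $c'\neq c$ vanish, and $\varepsilon_c$ is a quasi-isomorphism by the same proposition. These open sets cover $X$, so \eqref{eq:main} is a quasi-isomorphism. By Lemma \ref{lem:cech}, the left-hand side of the theorem is thus
\[
\bigoplus_{c\in C}\Big(\bH^{k+1}(X,\DR\Phi_c)\lu,\ \partial_u+c/u^2+R_c/u\Big),
\]
and Corollary \ref{cor:KM} identifies this with the right-hand side.
\end{proof}

The formula was conjectured by Kontsevich. Sabbah's proof was simplified, and the statement generalized, by Sabbah and Saito \cite{SS14}. Schefers \cite{Sch23} lifted Sabbah's argument to an equivalence of sheaves with values in a derived category. These proofs transfer the twisted complex to the analytic topology on a compactification of $X$. One must then compare it locally with a microlocalized Gauss--Manin complex, control the $V$-filtration on the global cohomology of the latter, and analyse the twisted complex along a normal crossing divisor at infinity. On the way, \cite{Sab10} uses decomposition theorems, and \cite{SS14} uses a bound of Barlet and Saito on the torsion of Brieskorn modules.

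None of these steps occurs below. The morphism \eqref{eq:main} is algebraic, and we check on affine open subsets of $X$ that it is a quasi-isomorphism. The analytic topology only enters for $\DR\Phi_c$, which does not involve $u$. Like the earlier proofs, we use resolution of singularities and the theorem of Kashiwara and Malgrange. We also use three textbook theorems on algebraic $\cD$-modules, stated where they are needed: coherence of proper direct images, stability of regularity, and the comparison theorem for regular holonomic modules.

The ingredients have their own history. The lattice of \S\ref{subsec:lattice} is a step of Saito's microlocal $V$-filtration, and Lemma \ref{lem:lattice} is one of its basic properties \cite{Sai94}. The work closest to that subsection is by Gunningham and Safronov \cite{GS23}, who also use this filtration and obtain the holomorphic counterpart of \eqref{eq:main} as an isomorphism of perverse sheaves. Lattices over $\cD_X\pu$ are a familiar tool in deformation quantization \cite[Chap.~7]{KS12}, \cite{DGS11}. The truncation of de Rham complexes in \S\ref{subsec:completions} is classical, and is recalled in \cite[\S2.1]{SS14}. The argument of \S\ref{sec:coherence} is adapted from Kashiwara \cite{Kas76}. The point of this note is that coherence and truncation together allow one to complete the lattice, in the Zariski topology, without changing its de Rham cohomology.

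\begin{example}
Completion does change the module itself. Take $X=\Afu$, $f=x$, $\cM=\cO_X$ and $A=\CC[x]$. The lattice is then $N=A[u,u^{-1}]$, with connection $d-dx/u$. Its $u$-adic completion is zero, whereas $A\pu\otimes_{A[u]}N=A\lu$. The two have the same de Rham cohomology, because $\partial_x-1/u$ is bijective on $A\lu$. With the connection $d$ this would fail. The difference is that $N$ is generated by $1$ over $\CC[x]\langle\partial_x\rangle[u]$ in the first case, and is not finitely generated in the second.
\end{example}

\section{Formal de Rham complexes}

\subsection{Cohomology with Laurent series coefficients}

\begin{lemma}\label{lem:cech}
Let $\cP$ be an $\cO_X$-quasi-coherent $\cD_X$-module. Then
\[
\bH^k\big(X,\DR(\cP\lu)\big)=\bH^k(X,\DR\cP)\lu,
\]
compatibly with $\CC\lu$, with $\partial_u$, and with the endomorphisms of $\cP$.
\end{lemma}

\begin{proof}
The functor $E\mapsto E\lu$ is exact and commutes with the formation of \v Cech complexes of finite coverings. Hence, if $\cF$ is quasi-coherent, $\cF\lu$ has no higher \v Cech cohomology for a finite affine covering of an affine open set. By Cartan's criterion \cite[Th.~II.5.9.2]{God58}, it has no higher cohomology on affine open sets. So both hypercohomologies are computed by the \v Cech--de Rham complexes of a finite affine covering of $X$, and exactness of $E\mapsto E\lu$ gives the result.
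\end{proof}

\subsection{Comparison of two completions}\label{subsec:completions}
Let $U$ be a smooth affine variety with \'etale coordinates $x_1,\dots,x_n$. Denote by $A$, $\Omega^i$ and $D$ the global sections of $\cO_U$, $\Omega_U^i$ and $\cD_U$. The variable $u$ is central in $D[u]$. For a module or a complex $N$ over $\CC[u]$, put $\wh N=\varprojlim_kN/u^kN$. If $N$ is a $D[u]$-module, then $A\pu\otimes_{A[u]}N$ is a $D$-module by the Leibniz rule, and its natural map to $\wh N$ is $D$-linear, as one sees modulo each $u^k$.

\begin{proposition}\label{prop:completions}
If $N$ is a finitely generated $D[u]$-module on which $u$ is injective, then
\[
\DR\big(A\pu\otimes_{A[u]}N\big)\longrightarrow\DR(\wh N)
\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose a finitely generated $A[u]$-submodule $N_0$ with $N=D\cdot N_0$, and put $F_pN=F_pD\cdot N_0$, where $F_\bullet D$ is the filtration by the order. Then $\DR(N)$ is the increasing union of the subcomplexes
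\[
K_p=\big[F_pN\to\Omega^1\otimes_AF_{p+1}N\to\cdots\to\Omega^n\otimes_AF_{p+n}N\big].
\]
Their terms are finitely generated over $A[u]$, and their differentials are $\CC[u]$-linear.

Let $\xi_j$ be the symbol of $\partial_{x_j}$. The complex $\bigoplus_pK_p/K_{p-1}$ is the Koszul complex of $\xi_1,\dots,\xi_n$ on the finitely generated $A[u][\xi_1,\dots,\xi_n]$-module $\gr^FN$. Its cohomology is finitely generated and killed by all the $\xi_j$, so it is nonzero for only finitely many $p$. Consequently $K_p\to\DR(N)$ is a quasi-isomorphism for all large $p$.

For such a $p$, let $Q$ be the cone of this morphism. It is acyclic and $u$ is injective on its terms, so each $Q/u^kQ$ is acyclic. The transition maps between these quotients are surjective, hence $\wh Q$ is acyclic. Thus $\wh{K_p}\to\DR(\wh N)$ is a quasi-isomorphism for all large $p$, and so is $\varinjlim_p\wh{K_p}\to\DR(\wh N)$.

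Since $A[u]$ is Noetherian with completion $A\pu$, finite generation gives $\wh{K_p}=A\pu\otimes_{A[u]}K_p$ term by term. The differential is given by the Leibniz rule, since this holds modulo each $u^k$. Tensor products commute with inductive limits, so $\varinjlim_p\wh{K_p}=\DR(A\pu\otimes_{A[u]}N)$.
\end{proof}

\section{Formal twisted de Rham complex and vanishing cycles}

\subsection{The module $\Phi$ of vanishing cycles}\label{subsec:KM}
We view $\cM[u,u^{-1}]$ as a $\cD_X$-submodule of $\wh\cE_X^{-f/u}\otimes\cM$, so that a vector field $\xi$ acts by $\xi\cdot m=\nabla_\xi m-u^{-1}\xi(f)m$. The operators
\[
\partial_t=u^{-1},\qquad t=u^2\partial_u+f,\qquad\theta=\partial_tt=u\nabla_{\partial_u}
\]
commute with $\cD_X$ and satisfy
\begin{equation}\label{eq:comm}
[\partial_t,t]=1,\qquad\theta u=u(\theta+1),\qquad\theta t=t(\theta+1).
\end{equation}
They preserve $\cM_f:=\cM[u^{-1}]=\cM[\partial_t]$. With these actions, $\cM_f$ is the direct image of the $\cD_X$-module $\cM$ by the graph embedding $X\to X\times\Afu$ of $f$. We use the following classical result.

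\begin{theorem}[Kashiwara \cite{Kas83}, Malgrange \cite{Mal83}; see also \cite{MM04}]\label{th:KM}
There is a unique exhaustive decreasing filtration $(V^k)_{k\in\ZZ}$ of $\cM_f$ with the following properties.
\begin{enumerate}
\item Each $V^k$ is an $\cO_X$-quasi-coherent, locally finitely generated $\cD_X\langle t,\theta\rangle$-submodule.
\item We have $\partial_tV^k\subset V^{k-1}$ and $tV^k\subset V^{k+1}$, the latter being an equality for $k\gg0$.
\item There is a nonzero $b\in\CC[s]$, whose roots have real part in $[0,1)$, such that $b(\theta-k)$ kills $\gr_V^k=V^k/V^{k+1}$ for all $k$.
\end{enumerate}
Put $\Phi=V^0/V^1$ and let $R$ be the endomorphism of $\Phi$ induced by $\theta$. Then $\Phi$ is a holonomic $\cD_X$-module supported on $f^{-1}(0)$, and
\[
\big(\DR(\Phi^\an),\exp(-2\pi iR)\big)\simeq\big(\phi_f\cL[-1],\rT\big).
\]
\end{theorem}

We index by $\partial_tt$ rather than by $t\partial_t$, so our $V^k$ is the $V^{k-1}$ of \cite{Sab10,SS14}. By uniqueness, the filtration is compatible with restriction to open subsets of $X$, and so are the constructions of \S\ref{subsec:lattice}. The next statement is the only one in which the regularity of $\nabla$ at infinity plays a role.

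\begin{corollary}\label{cor:KM}
The space $\bH^{k+1}(X,\DR\Phi)$ has finite dimension, and
\[
\big(\bH^{k+1}(X,\DR\Phi),\exp(-2\pi iR)\big)\simeq\big(\bH^k(f^{-1}(0),\phi_f\cL),\rT\big).
\]
\end{corollary}

\begin{proof}
Recall two facts on algebraic $\cD$-modules over smooth quasi-projective varieties (\cite[Chap.~VII, VIII]{Bor87}, \cite[\S\S6.1, 7.1]{HTT08}). First, regular holonomicity is preserved by subquotients, and by derived inverse images, direct images and tensor products. Second, if $\cP$ is regular holonomic, then $\bH^k(X,\DR\cP)\to\bH^k(X^\an,\DR\cP^\an)$ is an isomorphism of finite dimensional spaces.

By Theorem \ref{th:KM}, it suffices to obtain this last conclusion for $\cP=\Phi$. The spectral sequence of a finite affine covering reduces us to the case where $X$ is affine, and we only have to check that $\Phi$ is regular.

For $k\neq0$, the polynomials $b(s)$ and $b(s-k)$ are coprime, so $b(\theta)$ is bijective on $\gr_V^k$. It is therefore bijective on $\cM_f/V^0$, while it is zero on $\Phi$. By the snake lemma, $\Phi$ is the cokernel of $b(\theta)$ on $\cM_f/V^1$, hence a quotient of $\cM_f/b(\theta)\cM_f$. Let $p,q$ be the projections of $X\times\Afu$ to $X$ and $\Afu$, and consider the regular holonomic module $\cK=\cD_{\Afu}/\cD_{\Afu}b(-t\partial_t)$. The transpose of $b(-t\partial_t)$ is $b(\theta)$, so the two-term free resolution of $\cK$ gives
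\[
\cM_f/b(\theta)\cM_f=\cH^0p_+\big(\cM_f\otimes^{\boldsymbol L}_{\cO}q^*\cK\big).
\]
This module is regular holonomic by the first fact, and so is its quotient $\Phi$.
\end{proof}

\subsection{The lattice $\cN$ and its completion}\label{subsec:lattice}
Put
\[
\cN=\sum_{j\geq0}u^jV^0\subset\cM[u,u^{-1}].
\]
This is an $\cO_X$-quasi-coherent $\cD_X[u]$-module on which $u$ is injective. It is stable under $\theta$ by \eqref{eq:comm}.

\begin{lemma}\label{lem:lattice}
We have $\cN[u^{-1}]=\cM[u,u^{-1}]$, and the inclusion $V^0\subset\cN$ induces an isomorphism $\Phi\simeq\cN/u\cN$.
\end{lemma}

\begin{proof}
Let $k\leq0$. The operators $t\partial_t$ on $\gr_V^k$ and $\partial_tt$ on $\gr_V^{k-1}$ are both annihilated by the polynomial $b(s+1-k)$, which does not vanish at $s=0$. They are thus invertible, and $\partial_t:\gr_V^k\to\gr_V^{k-1}$ is bijective. In particular $V^{k-1}=V^k+u^{-1}V^k$. It follows that $\cM_f\subset\cN[u^{-1}]$, whence the first assertion.

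Since $V^1\subset uV^0$ and $\cN=V^0+u\cN$, the map $\Phi\to\cN/u\cN$ is well defined and onto. Suppose that a local section $v$ of $V^0$ can be written as $\sum_{j=1}^ru^jv_j$ with $v_j\in V^0$. Then $\partial_t^rv=\sum_{j=1}^r\partial_t^{r-j}v_j$ lies in $V^{1-r}$. As $\partial_t^r:\gr_V^0\to\gr_V^{-r}$ is injective, $v$ lies in $V^1$.
\end{proof}

\begin{lemma}\label{lem:split}
There is an isomorphism $\wh\cN:=\varprojlim_k\cN/u^k\cN\simeq\Phi\pu$, linear over $\cD_X$ and over $\cO_X\pu$, under which $\theta$ becomes $u\partial_u+R$.
\end{lemma}

\begin{proof}
Multiplication by $u^j$ identifies $\Phi=\cN/u\cN$ with $u^j\cN/u^{j+1}\cN$, so $b(\theta-j)$ kills the latter. By coprimality, $b(\theta)$ is bijective on it for $j\geq1$. Thus, for $k\geq1$, the operator $b(\theta)$ is bijective on $u\cN/u^k\cN$ and zero on $\cN/u\cN$. By the snake lemma, its kernel on $\cN/u^k\cN$ projects isomorphically onto $\Phi$. The inverse maps $\sigma_k:\Phi\to\cN/u^k\cN$ are $\cD_X$-linear, are compatible as $k$ varies, and satisfy $\theta\sigma_k=\sigma_kR$.

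Consider the $\cD_X[u]$-linear maps
\[
\Phi[u]/u^k\Phi[u]\longrightarrow\cN/u^k\cN,\qquad\sum_j\varphi_ju^j\longmapsto\sum_ju^j\sigma_k(\varphi_j).
\]
They are bijective on the graded pieces of the $u$-adic filtrations, hence bijective. They intertwine $u\partial_u+R$ with $\theta$ by \eqref{eq:comm}. It remains to take the projective limit.
\end{proof}

\begin{proposition}\label{prop:eps}
There is a natural morphism
\[
\varepsilon:\wh\cE_X^{-f/u}\otimes_{\cO_X}\cM\longrightarrow\Phi\lu,
\]
linear over $\cD_X$ and over $\cO_X\lu$, such that $\varepsilon\circ\nabla_{\partial_u}=(\partial_u+R/u)\circ\varepsilon$. On any open set where $f$ has no nonzero critical value, $\DR(\varepsilon)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Consider the natural morphism
\begin{equation}\label{eq:eps}
\cO_X\pu\otimes_{\cO_X[u]}\cN\longrightarrow\wh\cN\simeq\Phi\pu.
\end{equation}
On the source, let $\cD_X$ act by the Leibniz rule and let $\theta$ act as $u\partial_u\otimes1+1\otimes\theta$. Reducing modulo each $u^k$ shows that the morphism commutes with both actions. Now invert $u$. By Lemma \ref{lem:lattice}, the source becomes $\wh\cE_X^{-f/u}\otimes_{\cO_X}\cM$, with $\theta=u\nabla_{\partial_u}$. By Lemma \ref{lem:split}, the target becomes $\Phi\lu$, with $\theta=u\partial_u+R$. This defines $\varepsilon$.

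Assume that $f$ has no nonzero critical value. Then $V^0$ is $\cD_X$-coherent by Proposition \ref{prop:coherence} below. Hence, for an open set $U\subset X$ as in \S\ref{subsec:completions}, the module $N=\cN(U)$ is finitely generated over $D[u]$. By quasi-coherence, $\wh\cN(U)=\wh N$. Since $\cM$ is a vector bundle, the sections of $\wh\cE_X^{-f/u}\otimes\cM$ on $U$ are
\[
A\lu\otimes_A\cM(U)=\big(A\pu\otimes_{A[u]}N\big)[u^{-1}].
\]
So $\Gamma(U,\DR(\varepsilon))$ is obtained by inverting $u$ in the quasi-isomorphism of Proposition \ref{prop:completions}. Localization is exact, and such sets $U$ form a basis of the topology, so $\DR(\varepsilon)$ is a quasi-isomorphism.
\end{proof}

\section{Coherence}\label{sec:coherence}

It remains to prove the finiteness property used above. It is a variant of Kashiwara's theorem on the $\cD_X$-coherence of $\cD_X[s]f^s$, and we prove it by his method \cite{Kas76}. Recall that an $\cO_X$-quasi-coherent submodule of a coherent $\cD_X$-module is coherent, and that the direct image of a coherent $\cD$-module by a projective morphism of smooth varieties has coherent cohomology \cite[Th.~2.5.1]{HTT08}.

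\begin{proposition}\label{prop:coherence}
If $df$ has no zero on $X^*=X\smallsetminus f^{-1}(0)$, then $V^0$ is a coherent $\cD_X$-module.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine and connected. Choose $r\geq1$ such that $\cG=\bigoplus_{0\leq j<r}\cM u^{-j}$ contains a finite set of generators of $V^0$ over $\cD_X\langle t,\theta\rangle$. The coherent $\cO_X$-module $\cG$ is stable under $t-f=u^2\partial_u$ and is killed by $(t-f)^r$. In particular $t\cG\subset\cG$, and \eqref{eq:comm} gives
\[
V^0\subset\cD_X[\theta]\cdot\cG.
\]
If $f=0$, then $\cG$ is stable under $\cD_X$ and $\theta$, and we are done. Assume $f\neq0$. Then $\cM_f\subset\cM_f[1/f]$. Moreover $t$ is injective on $\cM_f$, because it multiplies the leading coefficient of a polynomial in $u^{-1}$ by $f$.

It is enough to find a coherent $\cD_X$-submodule $\cP\subset\cM_f[1/f]$ such that
\begin{equation}\label{eq:P}
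\theta\cP\subset\cP\quad\text{and}\quad\cP[1/f]=\cM_f[1/f].
\end{equation}
Indeed, we then have $f^a\cG\subset\cP$ for some $a\geq0$. The binomial formula for $t=f+(t-f)$ gives $t^{a+r}\cG\subset f^a\cG$, and so
\[
t^{a+r}V^0\subset\cD_X[\theta]\cdot t^{a+r}\cG\subset\cP.
\]
Thus $t^{a+r}$ is a $\cD_X$-linear embedding of $V^0$ in $\cP$, and $V^0$ is coherent.

To construct $\cP$, choose by \cite{Hir64} a projective birational morphism $\pi:X'\to X$, with $X'$ smooth, which is an isomorphism over $X^*$ and such that the zero set of $f'=f\circ\pi$ is a simple normal crossing divisor. Near each point of $X'$ there is a vector field $\xi$ with $\xi(f')=f'$. At a point where $f'\neq0$, this holds because $df'\neq0$. At a zero of $f'$, write $f'=e\,x_1^{\mu_1}\cdots x_n^{\mu_n}$ in coordinates centred at that point, with $e$ a unit and $\mu_1\geq1$, and take
\[
\xi=\big(\mu_1+x_1\partial_{x_1}(e)/e\big)^{-1}x_1\partial_{x_1}.
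\]

Let $\cM'=\pi^*\cM$ with the pulled-back connection, and let $\cP'=\cD_{X'}\cdot\cM'\subset\cM'_{f'}$. This is a coherent $\cD_{X'}$-module. For a local section $m$ of $\cM'$ and $\xi$ as above,
\[
\theta m=u^{-1}f'm=\nabla_\xi m-\xi\cdot m\in\cP'.
\]
Since $\theta$ commutes with $\cD_{X'}$, it is an endomorphism of $\cP'$. The leading term of $\theta^jm$ is $f'^jm\,u^{-j}$, so $\cP'=\cM'_{f'}$ wherever $f'\neq0$.

The $\cD_X$-module $\cH^0\pi_+\cP'$ is coherent and inherits the endomorphism $\theta$. Over $X^*$, it coincides with $\cM_f$, compatibly with $\theta$. Its image $\cP$ in $(\cH^0\pi_+\cP')[1/f]=\cM_f[1/f]$ is therefore coherent and satisfies \eqref{eq:P}.
\end{proof}

\end{document}
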